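\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\len}{\operatorname{len}}
\begin{document}
\title{Joint distribution of digits and partial quotients: a constructive approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Son proved that the base $b$ digits and the partial quotients of almost every real number are jointly normal, and they asked for a concrete number with this property. We give one. Its continued fraction is written down by a recursive formula that involves no statistical test, and it is jointly normal with respect to the continued fraction expansion and all the bases $b,b^2,b^3,\dots$. The same formula makes any irrational number normal in base $b$ by changing its partial quotients only on a prescribed infinite set of positions.

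We also determine all the joint distributions that the two expansions can have. Every stationary process with values in $\{0,\dots,b-1\}\times\N$ is the limiting distribution of the pairs ($n$th digit, $n$th partial quotient) of some irrational number.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $b\ge2$. An irrational number $x\in(0,1)$ has a $b$-expansion and a continued fraction expansion,
\[
x=\sum_{n=1}^\infty\frac{a_n}{b^n}=\cfrac{1}{c_1+\cfrac{1}{c_2+\cdots}}=[c_1,c_2,\dots],
\qquad a_n\in\{0,\dots,b-1\},\quad c_n\in\N .
\]
One calls $x$ \emph{$b$-normal} if each string $V$ of digits occurs in $(a_n)$ with frequency $b^{-|V|}$, where $|V|$ is the length of $V$. One calls $x$ \emph{CF-normal} if each string $W$ of positive integers occurs in $(c_n)$ with frequency $\mu_G(C_G(W))$. Here $d\mu_G=dx/((1+x)\log2)$ is the Gauss measure and $C_G(W)$ is the set of numbers whose continued fraction begins with $W$.

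Concrete examples of either kind are classical. Champernowne's number \cite{Ch} is $10$-normal. Adler, Keane and Smorodinsky \cite{AKS} concatenated the continued fractions of $\frac12,\frac13,\frac23,\frac14,\frac24,\frac34,\dots$ and proved that the resulting sequence
\begin{equation}\label{eq:aks}
(\alpha_1,\alpha_2,\dots)=(2,3,1,2,4,2,1,3,5,\dots)
\end{equation}
is the continued fraction of a CF-normal number.

Following Bergelson and Son \cite{BS}, we say that $x$ is \emph{jointly $(b_1,\dots,b_d,CF)$-normal} if the following holds for all strings $V_1,\dots,V_d,W$ in the respective alphabets. The set of $n$ such that each $V_i$ starts at place $n$ of the $b_i$-expansion, and $W$ starts at place $n$ of the continued fraction, has density
\[
b_1^{-|V_1|}\cdots b_d^{-|V_d|}\,\mu_G(C_G(W)).
\]
Omitting $W$ defines joint $(b_1,\dots,b_d)$-normality. It is proved in \cite{BS} that almost every $x$ is jointly $(b_1,\dots,b_d,CF)$-normal when the $b_i$ are distinct. The authors ask there for a concrete number which is jointly $(b,CF)$-normal for some $b$. Our first result provides one.

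Put
\[
\Phi(n)=b^{2n}-b^n+1 .
\]
Let $w$ and $u$ be strings of positive integers, with $w$ non-empty. Write $[w]=P/Q$ and $[u]=r/s$ in lowest terms, the empty string having the value $0/1$. Let $Q'$ be the denominator of the value of $w$ with its last entry removed. Define
\begin{equation}\label{eq:A}
\begin{gathered}
h=Q's+Qr,\qquad t=(Qsh)!\,,\qquad \Pi=6t\,\Phi(t),\qquad n=\Pi^5,\\
A(w,u)=\frac{h}{Qs}\bigl(\Phi(t)^2\,\Phi(n)-1\bigr).
\end{gathered}
\end{equation}
We will see that $A(w,u)$ is a positive integer. Given strings $u_0,u_1,u_2,\dots$ with $u_0$ non-empty, form the number
\begin{equation}\label{eq:x}
x=[u_0,A_1,u_1,A_2,u_2,\dots],\qquad A_k=A(w_k,u_k),
\end{equation}
where $w_k=(u_0,A_1,\dots,A_{k-1},u_{k-1})$ is everything that precedes $A_k$.

\begin{Theorem}\label{thm:concrete}
Let $p_0<p_1<\cdots$ be the primes, and let $u_k$ be the string $\alpha_1,\dots,\alpha_{p_k}$ from \eqref{eq:aks} repeated $p_k^2$ times. Then the number
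\[
x=[2,3,2,3,2,3,2,3,A_1,2,3,1,2,3,1,\dots]
\]
defined by \eqref{eq:x} is jointly $(b,b^2,\dots,b^d,CF)$-normal for every $d\in\N$. In particular, it is jointly $b$-normal and CF-normal.
\end{Theorem}

\begin{Remark}
The weaker problem of constructing a number that is both $b$-normal and CF-normal has its own history; see \cite{Qu} and \cite[Chapter 10]{Bu}. Scheerer \cite{Sc} and Becher and Yuhjtman \cite{BY} gave algorithms that compute a CF-normal number which is normal in every integer base. These algorithms test candidate intervals and keep one that passes, a measure estimate guaranteeing that some candidate will. They do not address joint normality. As far as we know, no example given by a formula was available even for the weaker problem in one base.
\end{Remark}

The $b$-normality in Theorem \ref{thm:concrete} comes from the entries $A_k$ alone.

\begin{Theorem}\label{thm:sparse}
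For any strings $u_0,u_1,\dots$ with $u_0$ non-empty, the number \eqref{eq:x} is jointly $(b,b^2,\dots,b^d)$-normal for every $d\in\N$. Consequently, if $S\subset\N$ is any infinite set, every irrational number can be made $b$-normal by changing its partial quotients $c_n$ only for $n\in S$.
\end{Theorem}

Joint normality says that the two expansions are statistically independent. This raises the general question of which joint distributions they can have. Let $\Sigma=\{0,\dots,b-1\}\times\N$. A sequence in $\Sigma^{\N}$ is \emph{generic} for a shift-invariant probability measure $\nu$ if every string occurs in it with frequency equal to the $\nu$-measure of the corresponding cylinder. Every such $\nu$ has generic sequences (cf.\ \cite{Si}). However, the digits of a number determine its partial quotients, so the sequences $(a_n(x),c_n(x))_{n\ge1}$ form a very thin subset of $\Sigma^\N$. Our main general result is that this imposes no statistical constraint.

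\begin{Theorem}\label{thm:all}
\mbox{}
\begin{enumerate}
\item Let $\nu$ be any shift-invariant Borel probability measure on $\Sigma^\N$. For a dense set of irrational $x\in(0,1)$, the sequence $(a_n(x),c_n(x))_{n\ge1}$ is generic for $\nu$.
\item Let $\mu$ be any shift-invariant Borel probability measure on $\{0,\dots,b-1\}^\N$, and let $(c_n)$ be any sequence of positive integers. There is an irrational $x$ such that $(a_n(x))$ is generic for $\mu$ and $c_n(x)=c_n$ outside a set of $n$ of density zero.
\end{enumerate}
\end{Theorem}

Write $T_bx=bx\bmod1$ and $T_Gx=1/x\bmod 1$, and let $\lambda$ be Lebesgue measure.

\begin{Corollary}\label{cor:ex}
\mbox{}
\begin{enumerate}
\item Some irrational number satisfies $a_n=0$ and $c_n=1$ for a set of $n$ of density one.
\item Some irrational number has its $n$th decimal digit equal to its $n$th partial quotient for a set of $n$ of density one, with each of the values $1,\dots,9$ occurring with frequency $1/9$.
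\item For every joining $\nu$ of $(T_b,\lambda)$ and $(T_G,\mu_G)$ there is a $b$-normal and CF-normal number $x$ such that $(T_b^nx,T_G^nx)$ is equidistributed with respect to $\nu$.
\end{enumerate}
\end{Corollary}

Systems of positive entropy are never disjoint \cite{Fu}, so (3) includes joinings other than the product measure.

\begin{Remark}
Numbers that are typical for one of the two expansions and atypical for the other are known to exist by metric arguments \cite{Ka,HS,SW}. Such arguments prescribe one expansion and leave the other typical. Theorem \ref{thm:all} prescribes both, together with their correlation, and assumes neither ergodicity nor positive entropy. There are also particular numbers, such as $\sum_k b^{-2^k}$, for which both expansions are known \cite{Sh}.
\end{Remark}

Both constructions use the fact that one huge partial quotient occupies a single place in the continued fraction but a long stretch of the $b$-expansion. Along that stretch the digits are those of a rational number. The task is to choose the denominators of these rationals so that their digits can be controlled, while the intervening partial quotients stay arbitrary.

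Several ideas are borrowed. Vandehey \cite{Va} altered a sparse set of partial quotients to control denominators, and obtained CF-normal numbers that are normal in no base, assuming the generalized Riemann hypothesis. Jackson, Mance and Vandehey \cite{JMV} removed that assumption. The cancellation in Lemma \ref{lem:means} is of the kind used by Stoneham \cite{St} and Korobov \cite{Ko} for fractions with powerful denominators. Normal Liouville numbers made of long periodic stretches appear in \cite{NV}. The choice of auxiliary primes in Lemma \ref{lem:chain} is modelled on work on the congruence subgroup problem and on bounded generation of $SL_2(\Z[1/b])$ \cite{BMS,CW,Vs,MRS}. Apart from textbook facts, the only result needed for the three theorems is the theorem of \cite{AKS} quoted above.

\begin{Remark}
The numbers \eqref{eq:x} are Liouville numbers, and the $A_k$ grow like a tower of exponentials. We do not obtain a concrete example with finite irrationality exponent. We also prove nothing about bases that are multiplicatively independent of $b$.
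\end{Remark}

The paper is organized as follows. Section \ref{sec:prelim} collects facts about continued fractions and a criterion for joint normality. In Section \ref{sec:concrete} we prove Theorems \ref{thm:concrete} and \ref{thm:sparse}. In Section \ref{sec:chains} we show how to extend both expansions of a rational number in a prescribed way. Section \ref{sec:all} contains the proof of Theorem \ref{thm:all} and its corollary.

\section{Continued fractions and joint normality}\label{sec:prelim}

Let $w$ be a string of length $l\ge1$, with $P,Q,Q'$ as in the Introduction. For real $\alpha\ge1$ we have the standard identity
\begin{equation}\label{eq:cf}
[w,\alpha]=\frac PQ+\frac{(-1)^l}{Q^2(\alpha+Q'/Q)} .
\end{equation}
We write $e(y)=\exp(2\pi\sqrt{-1}\,y)$.

\begin{Lemma}\label{lem:idem}
Let $H\in\N$ and let $t$ be a positive multiple of $H!$. Then $b^{m+t}\equiv b^m\pmod H$ for all $m\ge H$. In particular, $b^{2t}\equiv b^t$ and $\Phi(t)\equiv1\pmod H$.
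\end{Lemma}

\begin{proof}
Let $p^a$ be a prime power dividing $H$. If $p\mid b$, both sides vanish modulo $p^a$. Otherwise $b^t\equiv1\pmod{p^a}$, because $\varphi(p^a)\mid t$.
\end{proof}

For $\mathbf j=(j_1,\dots,j_d)\in\Z^d$ and a string $W$, put
\[
E_{\mathbf j}(m)=e\Bigl(\sum_{i=1}^dj_ib^{im}x\Bigr),\qquad
g_W(m)=\begin{cases}1,&(c_{m+1},\dots,c_{m+|W|})=W,\\0,&\text{otherwise.}\end{cases}
\]

\begin{Lemma}\label{lem:weyl}
Suppose that $x$ is CF-normal and that $\sum_{m<N}E_{\mathbf j}(m)g_W(m)=o(N)$ for all $\mathbf j\ne0$ and all $W$. Then $x$ is jointly $(b,\dots,b^d,CF)$-normal. Likewise, if $\sum_{m<N}E_{\mathbf j}(m)=o(N)$ for all $\mathbf j\neq0$, then $x$ is jointly $(b,\dots,b^d)$-normal.
\end{Lemma}

\begin{proof}
Consider the measures $\frac1N\sum_{m<N}g_W(m)\,\delta_{(b^mx,\dots,b^{dm}x)}$ on the $d$-torus. Their Fourier coefficients show that they converge to $\mu_G(C_G(W))$ times Lebesgue measure. Now evaluate them on the box determined by $V_1,\dots,V_d$. For the second statement, omit $g_W$.
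\end{proof}

For a rational number $y$, let $\len(y)$ be the number of partial quotients after the integer part in the shorter of its two continued fractions. Put $\infty=1/0$ and $\len(\infty)=0$. For reduced fractions define $\Delta(U/V,U'/V')=|UV'-U'V|$. A M\"obius transformation given by an integer matrix $\gamma$ multiplies $\Delta$ by at most $|\det\gamma|$.

\begin{Lemma}\label{lem:len}
For all $y,y'\in\mathbb Q\cup\{\infty\}$ we have $|\len(y)-\len(y')|\le2\Delta(y,y')$.
\end{Lemma}

\begin{proof}
Let $\Delta(y,y')=1$. If both denominators are at most $1$, both lengths vanish. Otherwise let $y=[c_0;c_1,\dots,c_l]$, with $c_l\ge2$, be the fraction with the larger denominator. Then $y'$ is $[c_0;c_1,\dots,c_{l-1}]$ or $[c_0;c_1,\dots,c_l-1]$, so $l-2\le\len(y')\le l$.

If $\Delta(y,y')>1$, there is $y''$ with $\Delta(y,y'')=1$ and $\Delta(y'',y')<\Delta(y,y')$. To find it, move $y$ to $\infty$ by an element of $SL_2(\Z)$ and take the integer part of the image of $y'$. The lemma follows by induction on $\Delta$.
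\end{proof}

\section{A concrete jointly normal number}\label{sec:concrete}

In this section $u_0,u_1,\dots$ are arbitrary strings with $u_0$ non-empty, and $x$ is given by \eqref{eq:x}. Let $x_k=[w_k]$. The quantities in \eqref{eq:A} attached to the pair $(w_k,u_k)$ carry the subscript $k$, which we drop inside proofs. Put
\[
G_k=\Phi(t_k),\qquad \theta_k=\frac{(-1)^{|w_k|}s_k}{Q_kh_kG_k^2}.
\]

\subsection{The rational approximations}

\begin{Lemma}\label{lem:approx}
\mbox{}
\begin{enumerate}
\item $A_k$ is a positive integer, $|\theta_k|\le1$, and $x_{k+1}=x_k+\theta_k/\Phi(n_k)$.
\item $n_{k+1}>t_{k+1}\ge\Phi(n_k)$ and $|x-x_k|\le4b^{-2n_k}$.
\item For $m\ge t_k$, the sequences $b^mx_k$ and $b^m\theta_k$ have period $\Pi_k$ modulo $1$, and the sequence $b^mx_{k+1}$ has period $6n_k$ modulo $1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $t\mid n$, Lemma \ref{lem:idem} gives
\begin{equation}\label{eq:one}
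G\equiv\Phi(n)\equiv1\pmod{Qsh}.
\end{equation}
So $A_k$ is a positive integer. Also $h\ge s$, so $|\theta|\le1$. We have $w_{k+1}=(w_k,A_k,u_k)$ and
\[
A_k+\frac rs+\frac{Q'}Q=A_k+\frac h{Qs}=\frac h{Qs}\,G^2\Phi(n).
\]
Thus (1) follows from \eqref{eq:cf}.

The denominator of $x_{k+1}$ is
\[
Q_{k+1}=Q(A_ks+r)+Q's=hG^2\Phi(n).
\]
Hence $n_{k+1}>t_{k+1}\ge Q_{k+1}\ge\Phi(n_k)$. As $\Phi(n)\ge b^{2n}/2$, summing the increments in (1) gives (2).

For (3), note that $G$ divides $b^{6t}-1$, so $b^{\Pi}=b^{6tG}\equiv1\pmod{G^2}$. Also $b^{m+t}\equiv b^m\pmod{Qh}$ for $m\ge t$, and $G$ is coprime to $Qh$. This gives the first assertion. Since $\Pi\mid n$, we have $\Phi(n)\equiv1\pmod G$. Together with \eqref{eq:one}, this shows that $h$, $G^2$ and $\Phi(n)$ are pairwise coprime. For $m\ge t$ the congruence $b^{m+6n}\equiv b^m$ holds modulo each of them, which gives the second assertion.
\end{proof}

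Let $\sigma$ be the function of period $6$ whose values at $0,1,\dots,5$ are
\[
0,\ 0,\ 1,\ 2,\ 2,\ 1 .
\]
The next lemma describes the $b$-expansion of $x_{k+1}$. It consists of blocks of length $n_k$, and each block copies one of three rationals whose period is much shorter.

\begin{Lemma}\label{lem:blocks}
If $m\ge0$ is at distance at least $\Pi_k$ from $n_k\Z$, then
\[
b^mx_{k+1}\equiv b^m\bigl(x_k+\sigma(\lfloor m/n_k\rfloor)\,\theta_k\bigr)+O(b^{-\Pi_k})\pmod1 .
\]
\end{Lemma}

\begin{proof}
With $B=b^n$ we have
\[
\frac1{\Phi(n)}=\frac{B+1}{B^3+1}=\sum_{i\ge1}\bigl(\sigma(i)-\sigma(i-1)\bigr)B^{-i}.
\]
Multiply by $b^m\theta$. The terms with $i>\lfloor m/n\rfloor$ have total size at most $2b^{-\Pi}$. For the other terms $m-in\ge\Pi\ge t$, so $b^{m-in}\theta\equiv b^m\theta\pmod1$ by Lemma \ref{lem:approx}(3). Their coefficients add up to $\sigma(\lfloor m/n\rfloor)$.
\end{proof}

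\subsection{Exponential sums}

Fix $d$ and $\mathbf j\in\Z^d\setminus\{0\}$. Implied constants may depend on $b$, $d$ and $\mathbf j$. For $\boldsymbol\sigma=(\sigma_1,\dots,\sigma_d)\in\{0,1,2\}^d$ put
\[
F_{k,\boldsymbol\sigma}(m)=e\Bigl(\sum_{i=1}^dj_ib^{im}(x_k+\sigma_i\theta_k)\Bigr).
\]
This sequence has period $\Pi_k$ for $m\ge t_k$.

Let $k$ be so large that $\Pi_k>d$. Call $m\ge0$ \emph{regular} if each of $m,2m,\dots,dm$ is at distance at least $\Pi_k$ from $n_k\Z$. On an interval of regular integers, all the numbers $\lfloor im/n_k\rfloor$ are constant. Lemma \ref{lem:blocks} therefore has the following consequence.

\begin{quote}
$(*)$ Let $J$ be an interval of non-negative integers. After removing $O(\Pi_k(1+|J|/n_k))$ points, $J$ splits into $O(1+|J|/n_k)$ intervals. On each of them $m\ge t_k$ and
\[
F_{k+1,\mathbf0}(m)=F_{k,\boldsymbol\sigma}(m)+O(b^{-\Pi_k}),
\]
where $\sigma_i=\sigma(\lfloor im/n_k\rfloor)$ is constant on the interval.
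\end{quote}

\begin{Lemma}\label{lem:means}
For each $\boldsymbol\sigma$, the mean of $F_{k,\boldsymbol\sigma}$ over a period tends to $0$ as $k\to\infty$.
\end{Lemma}

\begin{proof}
\emph{Case 1: $j_i\sigma_i\ne0$ for some $i$.} We show that the mean is $O(1/t_k)$. Put
\[
Z=b^t,\qquad D=Z^6-1=G\,(Z^3-1)(Z+1).
\]
Let $m\ge t$. Then $Qh$ divides $b^{im}D$ by Lemma \ref{lem:idem}, and $G^2$ divides $D^2$. So for every integer $v\ge0$,
\[
b^{i(m+6tv)}=b^{im}(1+D)^{iv}\equiv b^{im}+iv\,b^{im}D\pmod{QhG^2}.
\]
Since $b^{im}Dx_k$ is an integer, this gives
\[
F_{k,\boldsymbol\sigma}(m+6tv)=F_{k,\boldsymbol\sigma}(m)\,\chi(m)^v,\qquad
\chi(m)=e\bigl(D\theta\,S(m)\bigr),\qquad S(m)=\sum_{i=1}^d ij_i\sigma_ib^{im}.
\]
Here
\[
D\theta\,S(m)=\pm\frac sG\cdot\frac{(D/G)\,S(m)}{Qh},
\]
and the last fraction is an integer because $G$ is coprime to $Qh$. Thus $\chi(m)^G=1$. The sum over $0\le v<G$ therefore vanishes unless $\chi(m)=1$. As $\Pi=6tG$, it suffices to show that $\chi(m)=1$ only for $m$ in $O(1)$ residue classes modulo $t$.

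Suppose that $\chi(m)=1$. By \eqref{eq:one}, $G$ divides $(D/G)S(m)$. Now $D/G\equiv-2(Z+1)\pmod G$, the number $G$ is odd, and $(Z+1)(Z-2)=G-3$. Hence
\begin{equation}\label{eq:div}
G\mid 3S(m).
\end{equation}

Let $M=6\sum_ii|j_i|$ and fix an integer $L$ with $b^L\ge4M$. Write $im=d_it+f_i$ with $0\le f_i<t$. Outside $O(1)$ classes of $m$ modulo $t$, we have
\begin{equation}\label{eq:sep}
f_i\le t-L\quad\text{for all }i,\qquad |f_i-f_{i'}|\ge L\quad\text{for }i\ne i'.
\end{equation}
We show that \eqref{eq:sep} contradicts \eqref{eq:div}. Let $\zeta$ be a complex number with $\zeta^2-\zeta+1=0$, and write
\[
\sum_{i=1}^d3ij_i\sigma_i\,\zeta^{d_i}b^{f_i}=X+Y\zeta,\qquad X,Y\in\Z .
\]
By \eqref{eq:sep}, the largest non-zero term on the left exceeds all the others together in absolute value. So $(X,Y)\neq(0,0)$. Also $|X|,|Y|\le Mb^{t-L}\le Z/4$, and hence
\[
0<|X+YZ|\le Z^2/2<G .
\]
But $\zeta\mapsto Z$ defines a ring homomorphism $\Z[\zeta]\to\Z/G\Z$, so $X+YZ\equiv3S(m)\pmod G$. This is the desired contradiction.

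\emph{Case 2: $j_i\sigma_i=0$ for all $i$.} Then $F_{k,\boldsymbol\sigma}=F_{k,\mathbf0}$. Denote its mean by $\delta_k$, and fix $i_0$ with $j_{i_0}\ne0$. The integers $m$ with $\sigma(\lfloor i_0m/n_k\rfloor)=0$ have density $\frac13+O(1/n_k)$. Apply $(*)$ to a very long interval $J$. Those subintervals on which $\sigma_{i_0}\ne0$ fall under Case 1, and on the others the mean is either $\delta_k$ or $O(1/t_k)$. Each subinterval contributes an error $O(\Pi_k)$ from an incomplete period. Therefore
\[
|\delta_{k+1}|\le\tfrac13|\delta_k|+O\bigl(1/t_k+\Pi_k/n_k+b^{-\Pi_k}\bigr),
\]
and $\delta_k\to0$.
\end{proof}

\begin{Proposition}\label{prop:sum}
There is a function $\eta(N)\to0$ with the following property. Let $N$ be large and define $k$ by $n_k\le2dN<n_{k+1}$. Let $J\subset[N,2N]$ be an interval of integers, and let $g:J\to[0,1]$ have a period $p$ coprime to $\Pi_k$. Then
\[
\Bigl|\sum_{m\in J}E_{\mathbf j}(m)g(m)\Bigr|\le\eta(N)|J|+O\Bigl(p\,\min\bigl\{n_k,\ \Pi_k(1+|J|/n_k)\bigr\}\Bigr).
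\]
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:approx}(2), $E_{\mathbf j}(m)=F_{k+1,\mathbf0}(m)+O(b^{-n_{k+1}})$ on $J$.

Suppose that $|F|\le1$ and that $F$ has a period $R$ coprime to $p$ on an interval $J'\subset J$. By the Chinese remainder theorem, the mean of $Fg$ over $Rp$ consecutive integers is the product of the two means. So
\begin{equation}\label{eq:crt}
\Bigl|\sum_{m\in J'}F(m)g(m)\Bigr|\le|J'|\cdot|\text{mean of }F|+Rp .
\end{equation}

First apply \eqref{eq:crt} on all of $J$, with $F=F_{k+1,\mathbf0}$ and $R=6n_k$. This is allowed because $N\ge t_k$ for large $N$, and $6n_k$ has the same prime factors as $\Pi_k$. Then apply it on each of the intervals in $(*)$, with $F=F_{k,\boldsymbol\sigma}$ and $R=\Pi_k$. By Lemma \ref{lem:means}, these two applications give the two bounds.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:sparse} and \ref{thm:concrete}}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
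Take $g=1$ and $p=1$ in Proposition \ref{prop:sum}. Since $N\ge n_k/(2d)$ and $\Pi_k/n_k\to0$, the sum of $E_{\mathbf j}$ over any subinterval of $[N,2N]$ is $o(N)$. A dyadic decomposition gives $\sum_{m<N}E_{\mathbf j}(m)=o(N)$, and Lemma \ref{lem:weyl} applies.

For the last assertion, we may assume that $1\notin S$. Let $u_0,u_1,\dots$ be the strings of partial quotients that remain when the positions in $S$ are deleted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concrete}]
Fix a string $W$. The string $u_l$ occupies the places $m_l+1,\dots,m_l+p_l^3$, where
\[
m_l=\sum_{i<l}(p_i^3+1)\le p_l^4 .
\]
Since $p_{l+1}/p_l\to1$, we have $p_l^3=o(m_l)$. The intervals $J_l=[m_l,\,m_l+p_l^3-|W|]$ cover a set of density one. So it suffices to estimate the averages over $J_l$ as $l\to\infty$.

On $J_l$ the function $g_W$ has period $p=p_l$. Its mean differs by $O(|W|/p)$ from the frequency of $W$ in $\alpha_1,\dots,\alpha_p$. By \cite{AKS}, this frequency tends to $\mu_G(C_G(W))$. Hence $x$ is CF-normal.

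Now apply Proposition \ref{prop:sum} with $N=m_l$, $J=J_l$ and $g=g_W$. For large $l$,
\[
\Pi_k=n_k^{1/5}\le(2d\,p^4)^{1/5}<p,
\]
so the prime $p$ is coprime to $\Pi_k$. If $p>n_k^{2/3}$, then $pn_k<p^{5/2}$. If $p\le n_k^{2/3}$, then
\[
p\,\Pi_k\bigl(1+|J_l|/n_k\bigr)\le p^2+p^3n_k^{-2/15}.
\]
In both cases the sum of $E_{\mathbf j}g_W$ over $J_l$ is $o(p^3)=o(|J_l|)$. Lemma \ref{lem:weyl} completes the proof.
\end{proof}

\section{Extending both expansions of a rational number}\label{sec:chains}

In Section \ref{sec:concrete} the new digits were equidistributed because the new denominator had a large square factor. To prescribe the digits we need a different mechanism. We will add to a rational number a term $r\rho/b^n$, where $\rho$ produces the desired digits and the integer $r$ does not affect them from place $n+1$ on. The new partial quotients are then governed by the fractional part of a fixed multiple of $b^n/r$. The following lemma lets us put this fractional part within a bounded number of Euclidean steps of any given rational, however long its continued fraction is.

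\begin{Lemma}\label{lem:chain}
Let $q\ge1$ and $B\ge2$ be integers, let $y_0$ be rational, and let $\delta>0$. There are rationals $y_1,y_2,y_3,y_4$ with
\[
\Delta(y_i,y_{i+1})=1\quad(0\le i\le3),\qquad |y_4-y_0|<\delta,
\]
such that $y_4=U/r$ for some integers $U$ and $r\ne0$ satisfying
\[
r\equiv1\pmod q,\qquad qU\equiv B^j\pmod r\quad\text{for infinitely many }j\in\N .
\]
The integer $r$ may be negative.
\end{Lemma}

\begin{proof}
Write $y_0=U_0/V_0$ in lowest terms. Using Dirichlet's theorem and the Chinese remainder theorem, choose successively:
\begin{enumerate}
\item[(a)] a prime $V_1>\max(q,4/\delta)$ with $U_0V_1\equiv-1\pmod{V_0}$;
\item[(b)] an integer $V_2>V_1$ with $V_2\equiv-V_0\pmod{V_1}$ and $V_2\equiv-1\pmod q$;
\item[(c)] a prime $\ell>V_2$ with $q\ell\equiv V_1\pmod{V_2}$;
\item[(d)] a prime $p>B$ such that $p\equiv-1\pmod{4q\varphi(V_2)}$ and $-p$ is a primitive root modulo $\ell^2$.
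\end{enumerate}
Step (c) is possible because $V_2$ is coprime to $qV_1$. Step (d) is possible because $\ell$ does not divide $4q\varphi(V_2)$.

Since $p\equiv3\pmod4$, quadratic reciprocity gives $\bigl(\frac\ell p\bigr)=\bigl(\frac{-p}\ell\bigr)=-1$. Therefore $-\ell$ is a square modulo $p$. Let $p^a$ be the exact power of $p$ dividing $B^{p-1}-1$, and put
\[
I=\frac{p-1}2\,p^{a-1}.
\]
Then $(-\ell)^I\equiv1\pmod{p^a}$. Modulo any power of $p$, the powers of $B^{p-1}$ exhaust the residues congruent to $1$ modulo $p^a$. Hence
\begin{equation}\label{eq:power}
\text{if }I\mid m,\text{ then }(-\ell)^m\text{ is congruent to a power of }B\text{ modulo every power of }p .
\end{equation}

By (d), both $p$ and $(p-1)/2$ are congruent to $-1$ modulo $2\varphi(V_2)$. So $I$ is coprime to $2\varphi(V_2)$, and we can choose a positive multiple $m$ of $I$ with $m\equiv1\pmod{2\varphi(V_2)}$. Put $V_3=q(-\ell)^m$. By (c),
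\[
V_3\equiv-q\ell\equiv-V_1\pmod{V_2}.
\]

As $-p$ is a primitive root modulo $\ell^m$, there is $f\ge1$ with $(-p)^f\equiv-V_2\pmod{\ell^m}$. Put $r=V_4=(-p)^f$. By (b) and (d), $r\equiv1\equiv-V_2\pmod q$. Thus $V_4\equiv-V_2\pmod{V_3}$.

We have shown that $V_{i+1}=k_iV_i-V_{i-1}$ for $i=1,2,3$, with integers $k_i$. Define
\[
U_1=(U_0V_1+1)/V_0,\qquad U_{i+1}=k_iU_i-U_{i-1},\qquad y_i=U_i/V_i .
\]
Then $U_{i+1}V_i-U_iV_{i+1}=1$ for $0\le i\le3$. So $\Delta(y_i,y_{i+1})=1$ and $|y_4-y_0|\le4/V_1<\delta$. Finally, with $U=U_4$,
\[
qU(-\ell)^m=U_4V_3\equiv1\pmod r .
\]
By \eqref{eq:power}, $qU$ lies in the subgroup of $(\Z/r\Z)^\times$ generated by $B$.
\end{proof}

In the next proposition the continued fraction of a rational number is the one whose last entry is at least $2$. It is essential that $K$ does not depend on the prescribed partial quotients and that $R$ does not depend on $n$.

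\begin{Proposition}\label{prop:extend}
Let $x=[c_1,\dots,c_l]\in(0,1)$ be rational, and let $z$ be a rational number whose denominator is coprime to $b$. There is a constant $K=K(b,x,z)$ with the following property. Given $N\ge l+4$ and positive integers $c_{l+4},\dots,c_N$, there is $R\in\N$ such that, for infinitely many $n$, some rational $x'\in(0,1)$ satisfies:
\begin{enumerate}
\item $|x'-x|\le b^{R-n}$;
\item $b^mx'\equiv b^mz\pmod1$ for all $m\ge n$;
\item $N<\len(x')\le N+K$, and the $i$th partial quotient of $x'$ is $c_i$ for $i<l$ and for $l+4\le i\le N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $x=P/Q$, let $Q'$ be the denominator of the previous convergent, and let $\varepsilon=(-1)^l$. Choose a rational $z'$ with denominator coprime to $b$ such that $x-z'\in\Z[1/b]$. Choose positive integers $r_0$ and $s$, with $s$ coprime to $b$, such that
\[
\rho=r_0/s\equiv z-z'\pmod1 .
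\]
Put $q=Q^2r_0s$ and $B=b^{q!}$. By Lemma \ref{lem:idem}, $B^2\equiv B\pmod q$, and hence $B\equiv1\pmod s$. Consider the affine map
\[
\gamma(y)=\varepsilon s^2\Bigl(y+\frac Bq\Bigr)-\frac{Q'}Q .
\]
It is given by an integer matrix whose determinant $\kappa$ depends only on $b$, $x$ and $z$. Put $K=8|\kappa|+1$.

Apply Lemma \ref{lem:chain} to
\[
y_0=\gamma^{-1}\bigl([1,1,c_{l+4},\dots,c_N,2]\bigr).
\]
If $\delta$ is small enough, then
\begin{equation}\label{eq:y}
y:=\gamma(U/r)=[1,1,c_{l+4},\dots,c_N,u]
\end{equation}
for some non-empty string $u$. Since $\Delta(\gamma(y_i),\gamma(y_{i+1}))\le|\kappa|$, Lemma \ref{lem:len} gives $|u|\le K$.

Let $j$ be one of the infinitely many exponents with $qU\equiv B^j\pmod r$. Put $n=j\cdot q!$ and
\[
x'=x+\frac{r\rho}{b^n}.
\]
Then (1) holds for any $R$ with $b^R\ge|r|\rho$. Let $j$ be so large that $b^n(x-z')\in\Z$. Since $r\equiv b^n\equiv1\pmod s$, for $m\ge n$ we get
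\[
b^mx'\equiv b^mz'+b^{m-n}r\rho\equiv b^m(z'+\rho)\equiv b^mz\pmod1 .
\]
This is (2).

To prove (3), write
\[
x'=x+\frac{\varepsilon}{Q^2(\alpha+Q'/Q)},\qquad\text{where}\qquad
\alpha=\varepsilon s^2\,\frac{B^j}{qr}-\frac{Q'}Q .
\]
The congruence $B^j\equiv qU+Br$ holds modulo $q$ and modulo $r$, and hence modulo $qr$. So
\[
\frac{B^j}{qr}\equiv\frac Ur+\frac Bq\pmod1,
\]
which gives $\alpha\equiv y\pmod1$. Also $|\alpha|\to\infty$ as $j\to\infty$. Take $j$ so large that $|\alpha|>2$.

If $\alpha>0$, then \eqref{eq:cf} and \eqref{eq:y} give
\[
x'=[c_1,\dots,c_{l-1},\,c_l,\,\lfloor\alpha\rfloor,\,1,\,1,\,c_{l+4},\dots,c_N,u].
\]
If $\alpha<0$, use instead the expansion $x=[c_1,\dots,c_l-1,1]$. This replaces $\varepsilon$ by $-\varepsilon$, $Q'$ by $Q-Q'$, and $\alpha$ by $-\alpha-1$. The fractional part of $-\alpha-1$ is $1-y=[2,c_{l+4},\dots,c_N,u]$. Therefore
\[
x'=[c_1,\dots,c_{l-1},\,c_l-1,\,1,\,\lfloor-\alpha-1\rfloor,\,2,\,c_{l+4},\dots,c_N,u].
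\]
In both cases $c_{l+4}$ stands at place $l+4$, and $\len(x')=N+|u|$.
\end{proof}

\section{The proof of the realization theorem}\label{sec:all}

We begin with the standard approximation of invariant measures by periodic orbits.

\begin{Lemma}\label{lem:periodic}
Let $\nu$ be a shift-invariant probability measure on $\Sigma^\N$. There are periodic sequences
\[
\omega_k=\bigl(a^{(k)}_m,c^{(k)}_m\bigr)_{m\ge1},\qquad k\ge0,
\]
such that the frequency in $\omega_k$ of every string tends to the $\nu$-measure of its cylinder. Moreover, each sequence $(a^{(k)}_m)_{m\ge1}$ contains both $0$ and $1$.
\end{Lemma}

\begin{proof}
Fix finitely many strings and $\epsilon>0$. Concatenate $M$ independent random strings of length $L$, each distributed according to $\nu$. Take first $L$ and then $M$ large. By the law of large numbers, with positive probability each of the given strings occurs with frequency within $\epsilon$ of its measure. Append two symbols with first coordinates $0$ and $1$, and repeat the result periodically. There are only countably many strings, so a diagonal argument completes the proof.
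\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We prove (1) first. Let $\omega_k$ be as in Lemma \ref{lem:periodic}, with period $L_k$. Put
\[
z_k=\sum_{m\ge1}a^{(k)}_mb^{-m}.
\]
Then $0<z_k<1$, and the denominator of $z_k$ divides $b^{L_k}-1$.

Let $x_1\in(0,1)$ be any rational number, and put $n_0=0$. Suppose that $x_k$ and $n_0<\dots<n_{k-1}$ have been chosen, and write $l_k=\len(x_k)$. Apply Proposition \ref{prop:extend} to $x_k$ and $z_k$, and call its constant $K_k$. Choose
\begin{equation}\label{eq:N}
N_k\ge2^k(l_k+K_k+4).
\end{equation}
For $l_k+4\le m\le N_k$, prescribe the $m$th partial quotient to be $c^{(i)}_m$, where $i\le k-1$ is the largest index with $n_i<m$. The proposition now gives a number $R_k$. Among the admissible values of $n$, choose
\begin{equation}\label{eq:n}
n_k\ge2^k(N_k+R_k+L_{k-1}+L_k+n_{k-1}+3),
\end{equation}
and let $x_{k+1}$ be the corresponding rational $x'$.

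The first $l_k-1$ partial quotients of $x_k$ are never changed afterwards, and $l_k\to\infty$. So $x_k$ converges to an irrational number $x$. The integers $n_k-R_k$ increase strictly, and hence
\begin{equation}\label{eq:close}
|x-x_k|\le2b^{R_k-n_k}.
\end{equation}
Taking $n_1$ large, we can make $x$ as close to $x_1$ as we wish.

Define $\omega=(a^*_m,c^*_m)_{m\ge1}$ to be equal to $\omega_k$ for $n_k<m\le n_{k+1}$. The theorem follows from three claims, since a change on a set of density zero does not affect the frequency of any string.

\emph{Claim 1. The sequence $\omega$ is generic for $\nu$.}

Fix a string $W$ over $\Sigma$, and let $f_k$ be its frequency in $\omega_k$. For $n_k<M\le n_{k+1}$, the number of occurrences of $W$ in $\omega$ that start in $(n_k,M]$ is
\[
(M-n_k)f_k+O(L_k+|W|).
\]
By \eqref{eq:n}, $\sum_{i\le k}(L_i+|W|)=o(n_k)$. Since $f_k$ converges to the measure of the cylinder of $W$, the claim follows.

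\emph{Claim 2. We have $c_m(x)=c^*_m$ outside a set of density zero.}

Let $l_k+4\le m\le N_k$. Since $n_k>N_k$, the value prescribed at place $m$ was $c^*_m$. Since $m<l_{k+1}$, it is not changed later. Apart from finitely many, the remaining places lie in the intervals $(N_k,\,N_k+K_k+3]$. By \eqref{eq:N}, the $k$th of these has length at most $2^{-k}N_k$. So their union has density zero.

\emph{Claim 3. We have $a_m(x)=a^*_m$ outside a set of density zero.}

Let $k\ge1$ and
\[
n_k\le m\le n_{k+1}-R_{k+1}-L_k-3 .
\]
By Proposition \ref{prop:extend}(2) and \eqref{eq:close}, the number $b^mx$ is within $2b^{-L_k-3}$ of $b^mz_k$ modulo $1$. On the other hand, $b^{m+1}z_k$ is not an integer, and its denominator divides $b^{L_k}-1$. So $b^mz_k$ is at distance more than $b^{-L_k-1}$ from every multiple of $1/b$. It follows that $a_{m+1}(x)=a^{(k)}_{m+1}=a^*_{m+1}$.

The places in $(n_k,n_{k+1}]$ that we have not covered are at its right end. By \eqref{eq:n} there are at most $2^{-k-1}n_{k+1}$ of them. Again their union has density zero. This proves (1).

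For (2), let $\nu$ be the product of $\mu$ and the point mass at $(1,1,\dots)$. Run the same construction, but prescribe the given value $c_m$ at each place $l_k+4\le m\le N_k$. Claims 1 and 3 show that $(a_m(x))$ is generic for $\mu$. The proof of Claim 2 shows that $c_m(x)=c_m$ outside a set of density zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
For (1), let $\nu$ be the point mass at the constant sequence $(0,1)$. For (2), take $b=10$ and let $\nu$ be the Bernoulli measure that gives equal weight to the symbols $(1,1),\dots,(9,9)$.

For (3), transfer the joining to $\Sigma^\N$ by the two expansions, and let $x$ be given by Theorem \ref{thm:all}(1). The marginals show that $x$ is $b$-normal and CF-normal. Convergence on cylinders to a probability measure implies weak convergence. The map that sends a sequence in $\Sigma^\N$ to the pair of numbers it represents is continuous. Hence $(T_b^nx,T_G^nx)$ is equidistributed with respect to the joining.
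\end{proof}

\end{document}
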